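\documentclass[12pt,twoside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Mcal}{\mathcal{M}^p_C}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Fscr}{\mathscr{F}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of H\"older continuity]{A short proof of the H\"older continuity of the Lyapunov exponent for non-invertible and non-compact random cocycles}
\author{Claude}
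\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duarte and Graxinha showed that the top Lyapunov exponent of an i.i.d.\ product $A_n$ of possibly singular and unbounded matrices is locally H\"older in the Wasserstein distance, assuming exponential moments, quasi-irreducibility and a simple top exponent. We give a short proof of this theorem in full generality. It needs no stationary measures and no spectral theory, and the only ergodic theorem it uses is that of Furstenberg and Kesten. An elementary inequality yields a uniform moment bound for $\norm{A_n}/\norm{A_nv}$, and this bound controls the effect of changing one factor of the product. The last section derives stable large deviation estimates from the same bound.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

A probability measure $\mu$ on the space $\Mat_m(\R)$ of $m\times m$ real matrices, $m\geq 2$, generates the \emph{random linear cocycle}
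\[
F(\omega,v)=(\sigma\omega,\,g_1v),\qquad \omega=(g_1,g_2,\dots),\quad v\in\R^m,
\]
where $\sigma$ is the shift and $\omega$ has law $\Pp_\mu:=\mu^\N$. After $n$ steps the vector has been multiplied by
\[
A_n:=g_n\cdots g_1,\qquad A_0:=I .
\]
If $\log^+\norm{g}$ is $\mu$-integrable, the theorem of Furstenberg and Kesten~\cite{FK60} says that, almost surely,
\begin{equation}\label{FK1}
\lim_{n\to\infty}\frac1n\log\norm{A_n}=\lim_{n\to\infty}\frac1n\,\EE_\mu\log\norm{A_n}=:L_1(\mu)\in[-\infty,\infty).
\end{equation}
This is the \emph{top Lyapunov exponent}. It will always be finite in this paper. The same theorem, applied to the second exterior power, then defines the \emph{second exponent} $L_2(\mu)\in[-\infty,L_1(\mu)]$ through the almost sure limit
\begin{equation}\label{FK2}
\lim_{n\to\infty}\frac1n\log\norm{\wedge^2A_n}=L_1(\mu)+L_2(\mu).
\end{equation}

\bigskip

Most results on the dependence of $L_1$ on $\mu$ concern invertible matrices. Continuity was obtained by Furstenberg and Kifer~\cite{FK83} and by Hennion~\cite{Hen84} under irreducibility assumptions, and by Bocker-Neto and Viana~\cite{BV} ($m=2$) and Avila, Eskin and Viana~\cite{AEV} for all compactly supported laws. When the support is compact and $L_1>L_2$, pointwise H\"older estimates are due to Tall and Viana~\cite{TV} for $m=2$, to Barreto et al.~\cite{BSTV} when the equator has dimension at most one, and to Barrientos~\cite{Bar26} in general.

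H\"older continuity on a whole neighborhood goes back to Le Page~\cite{LP89}, who assumed irreducibility, a gap and exponential moments. Duarte and Klein~\cite{DK-book} derived it from large deviations and the avalanche principle. The shortest proof we know is that of Baraviera and Duarte~\cite{BD}, for compactly supported invertible cocycles. Barrientos and Malicet~\cite{BM24} treated invertible cocycles with unbounded support within their theory of mostly contracting maps, and Cai, Duarte and Klein~\cite{CDK} treated random compositions of quasi-periodic cocycles. Duarte and Graxinha~\cite{DG} removed invertibility and compactness at the same time.

\bigskip

Our purpose is to give a simpler proof of the main theorem of~\cite{DG}, restated below as Theorem~\ref{main}, with the same hypotheses and the same conclusion.

The proofs in~\cite{BD,DG} follow a common plan. One first shows that $\frac1n\EE_\mu\log\norm{A_nv}\to L_1(\mu)$ uniformly in the unit vector $v$. In~\cite{BD} this is quoted from Bougerol~\cite{Bou88}; in~\cite{DG} it takes a non-invertible version of Furstenberg--Kifer theory and the theorem of Oseledets. One then proves a spectral gap for the Markov operator on H\"older functions of the projective space, estimates how the stationary measure moves with $\mu$, and inserts the result in Furstenberg's formula. In~\cite{DG} the integrands are singular and must also be truncated. The argument below requires none of these steps.

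\bigskip

We work instead with the single quantity $\norm{A_n}/\norm{A_nv}$. Theorem~\ref{ratio} states that a small power of it has bounded expectation, uniformly in $n$, in $v$ and in the law near $\mu$. By the triangle inequality, this ratio bounds the relative change in $\norm{A_nv}$ caused by a change of $v$. H\"older continuity therefore follows by replacing the factors of the product one at a time. The moment bound comes from an inequality of linear algebra, Lemma~\ref{key}, which we use twice. Splitting off the last factor of $A_n$ shows, together with a zero-one law, that every fixed vector grows at the top rate. Splitting off the first few factors gives the moment bound by induction on $n$.

Several ingredients are borrowed. Fractional moments of the quantity $\norm{\wedge^2A_n}/\norm{A_nv}^2$ are the basis of Le Page's method, see also~\cite{BD}. Proposition~\ref{growth} is \cite[Theorem 5.1]{DG} and is due to~\cite{FK83,Hen84} in the invertible case. Our proof of it combines a maximum principle in the style of Furstenberg~\cite{Fur63} with a summation like the one in Raghunathan's proof of the Oseledets theorem~\cite{Rag79}; compare also~\cite[Chapter III]{BL}. An induction over a finite cover, with a different time on each piece, appears in Barrientos and Malicet~\cite[Lemma 3.4]{BM26}. Theorem~\ref{ratio} is a finite-time, locally uniform form of Guivarc'h's regularity theorem for the stationary measure of the transposed walk~\cite{Gui90}, see also~\cite{BL,AG}. The replacement scheme is Lindeberg's~\cite{Lin22}, and its counterpart for Markov operators is used in~\cite{BD,DG}. What we add is the direct route to Theorem~\ref{ratio} through Lemma~\ref{key}, and the observation that this bound alone implies the theorem.

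\bigskip

Section~\ref{statements} contains the statements and Section~\ref{ineq} two inequalities. Section~\ref{as} deals with the growth of a fixed vector. Theorem~\ref{ratio} is proved in Section~\ref{moments} and Theorem~\ref{main} in Section~\ref{Holder}. Section~\ref{Large}, on large deviations, is not needed for the main theorem.

\section{Statement of results}\label{statements}

Vectors carry the Euclidean norm and matrices the operator norm. We write $\Sph$ for the unit sphere of $\R^m$. Fix $0<p\leq1$ and $C\geq1$. As in~\cite{DG}, let $\Mcal$ be the set of probability measures $\mu$ on $\Mat_m(\R)$ with
\begin{equation}\label{moment hyp}
\int\norm{g}^p\,d\mu(g)\leq C\qquad\text{and}\qquad \sup_{v\in\Sph}\int\norm{gv}^{-p}\,d\mu(g)\leq C .
\end{equation}
We give this set the Wasserstein distance
\[
W_p(\nu,\nu'):=\inf_{\pi}\int\norm{g-g'}^p\,d\pi(g,g'),
\]
where $\pi$ ranges over the couplings of $\nu$ and $\nu'$.

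\begin{definition}
A measure $\mu\in\Mcal$ is \emph{quasi-irreducible} if the cocycle has top exponent $L_1(\mu)$ on each subspace $\{0\}\neq E\subsetneq\R^m$ that satisfies $gE\subseteq E$ for $\mu$-almost every $g$.
\end{definition}

\begin{theorem}[Duarte--Graxinha {\cite[Theorem 2.1]{DG}}]\label{main}
Let $\mu\in\Mcal$ and assume that
\begin{enumerate}
\item $\mu$ is quasi-irreducible;
\item $L_1(\mu)>L_2(\mu)$.
\end{enumerate}
Then there are a neighborhood $\V$ of $\mu$ in $(\Mcal,W_p)$ and constants $K<\infty$ and $\theta>0$ such that
\[
|L_1(\nu)-L_1(\nu')|\leq K\,W_p(\nu,\nu')^\theta\qquad\text{for all }\nu,\nu'\in\V .
\]
\end{theorem}

The value $L_2(\mu)=-\infty$ is allowed. For a matrix $g$ and a vector $v$ with $gv\neq0$, put
\[
R(g,v):=\frac{\norm{g}\,\norm{v}}{\norm{gv}},\qquad
D(g,v):=\frac{\norm{\wedge^2g}\,\norm{v}^2}{\norm{gv}^2}.
\]
Neither quantity changes when $v$ is rescaled. We have $R\geq1$, and $D\leq R^2$ because $\norm{\wedge^2g}\leq\norm{g}^2$. Theorem~\ref{main} will be deduced from the following estimate.

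\begin{theorem}\label{ratio}
Let $\mu$ be as in Theorem~\ref{main}. There are a neighborhood $\V$ of $\mu$ in $\Mcal$ and constants $0<\alpha\leq p/2$ and $M<\infty$ such that
\[
\EE_\nu\big[R(A_n,v)^\alpha\big]\leq M\qquad\text{for all }\nu\in\V,\ n\geq0,\ v\neq0 .
\]
\end{theorem}

In Theorem~\ref{main} one can take this neighborhood, $\theta=\alpha/p$ and $K=MC^{\alpha/p}/\alpha$. The same estimate also gives large deviation bounds.

\begin{theorem}\label{LDT}
Let $\mu$ and $\V$ be as in Theorem~\ref{ratio}. There are $c>0$ and $K'<\infty$ such that for all $\nu\in\V$, $v\in\Sph$, $n\geq1$ and $\varepsilon>0$,
\[
\Pp_\nu\Big\{\Big|\frac1n\log\norm{A_nv}-L_1(\nu)\Big|>\varepsilon\Big\}\leq K'e^{-c\,n\min\{\varepsilon,\varepsilon^2\}} .
\]
\end{theorem}

For small $\varepsilon$ the rate is of order $\varepsilon^2$, as is known in the invertible case~\cite{DK-book,BM26}. The rate stated in \cite[Theorem 2.2]{DG} is $\varepsilon^2/\log(1/\varepsilon)$.

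\begin{remark}\label{tools}
Apart from \eqref{FK1} and \eqref{FK2}, we use only textbook probability. This includes three facts on weak convergence in Euclidean spaces \cite[Sections 2 and 3]{Bil}.
\begin{enumerate}
\item[(a)] Finite products of weakly convergent sequences of probability measures converge weakly.
\item[(b)] Weak convergence is preserved by a measurable map that is continuous almost everywhere for the limit measure.
\item[(c)] If $X_k\to X$ in law and $\sup_k\EE[X_k^2]<\infty$, then $\EE X_k\to\EE X$.
\end{enumerate}
Convergence in $W_p$ implies weak convergence, since bounded Lipschitz functions are $p$-H\"older.
\end{remark}

\section{Two Inequalities}\label{ineq}

The first inequality carries the moment conditions over to products, as in \cite[Proposition 4.1]{DG}.

\begin{lemma}\label{crude}
Let $g_1,\dots,g_n$ be independent, each with a law in $\Mcal$, and let $v\in\Sph$. Then $A_nv\neq0$ almost surely, $\log\norm{A_n}$ and $\log\norm{A_nv}$ are integrable, and
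\[
\EE\big[D(A_n,v)^{p/4}\big]\leq\EE\big[R(A_n,v)^{p/2}\big]\leq C^n .
\]
Moreover, $|L_1(\nu)|\leq\frac1p\log C$ for every $\nu\in\Mcal$.
\end{lemma}

\begin{proof}
Integrating in $g_n,\dots,g_1$ in turn and using \eqref{moment hyp}, we get
\[
\EE\norm{A_n}^p\leq C^n\qquad\text{and}\qquad\EE\norm{A_nv}^{-p}\leq C^n .
\]
Since $\norm{A_nv}\leq\norm{A_n}$, these bounds give the non-vanishing and the integrability. They give the bound on $R$ by the Cauchy--Schwarz inequality, and the bound on $L_1$ by Jensen's inequality.
\end{proof}

The second inequality is deterministic.

\begin{lemma}\label{key}
If $g,h\in\Mat_m(\R)$ and $hgv\neq0$, then
\[
R(hg,v)\leq R(g,v)+D(g,v)\,R(h,gv).
\]
\end{lemma}

\begin{proof}
We may assume that $v\in\Sph$. Choose $w\in\Sph$ with $\norm{hgw}=\norm{hg}$ and write $gw=t\,gv+z$ with $z\perp gv$. Then
\[
|t|\leq\frac{\norm{gw}}{\norm{gv}}\leq R(g,v),\qquad
\norm{z}=\frac{\norm{gv\wedge gw}}{\norm{gv}}\leq D(g,v)\,\norm{gv}.
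\]
Hence $\norm{hg}=\norm{t\,hgv+hz}\leq R(g,v)\norm{hgv}+D(g,v)\norm{h}\norm{gv}$. Divide by $\norm{hgv}$.
\end{proof}

\section{Growth of a Fixed Vector}\label{as}

In this section and the next, $\mu$ satisfies the hypotheses of Theorem~\ref{main} and $L_i:=L_i(\mu)$. With the convention $\log0=-\infty$, the slowly growing vectors form a linear subspace
\[
S(\omega):=\Big\{v\in\R^m\colon\ \limsup_{n\to\infty}\frac1n\log\norm{A_nv}\leq L_2\Big\}.
\]

\begin{lemma}\label{zero one}
For every $v\neq0$ we have $\Pp_\mu\{v\in S\}=0$.
\end{lemma}

\begin{proof}
Put $f(v):=\Pp_\mu\{v\in S\}$. Each $S(\omega)$ is closed, so $f$ is upper semicontinuous by Fatou's lemma. It is also invariant under rescaling, so it attains its maximum over $\R^m\setminus\{0\}$ at some $u\in\Sph$. Since $v\in S(\omega)$ if and only if $A_nv\in S(\sigma^n\omega)$, we have
\begin{equation}\label{harmonic}
\Pp_\mu\{v\in S\mid g_1,\dots,g_n\}=f(A_nv).
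\end{equation}
The variable $f(A_nu)$ thus has mean $f(u)$. It is almost surely at most $f(u)$, because $A_nu\neq0$, and so it equals $f(u)$ almost surely. By \eqref{harmonic}, the event $\{u\in S\}$ is independent of $(g_1,\dots,g_n)$ for every $n$. It is therefore independent of itself, and $f(u)\in\{0,1\}$.

Suppose that $f(u)=1$. Then $E:=\{v\in\R^m\colon f(v)=1\}$ is a nonzero linear subspace. Let $e_1,\dots,e_k$ be an orthonormal basis of $E$. By \eqref{harmonic} with $n=1$, for $\mu$-almost every $g$ we have $f(ge_i)=1$ for all $i$, that is, $gE\subseteq E$. As $\norm{A_n|_E}\leq\sum_i\norm{A_ne_i}$, the top exponent on $E$ is at most $L_2<L_1$. In particular $E\neq\R^m$, and this contradicts quasi-irreducibility. Hence $f(u)=0$.
\end{proof}

\begin{proposition}\label{growth}
For every $v\in\Sph$, $\Pp_\mu$-almost surely,
\[
\lim_{n\to\infty}\frac1n\log\norm{A_nv}=L_1 .
\]
\end{proposition}

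\begin{proof}
Let $r_n:=\norm{A_nv}/\norm{A_n}=1/R(A_n,v)$, which almost surely lies in $(0,1]$. Apply Lemma~\ref{key} with $g=A_n$ and $h=g_{n+1}$, and multiply by $r_nr_{n+1}$. This gives
\[
r_n-r_{n+1}\leq\delta_n:=\frac{\norm{g_{n+1}}\,\norm{\wedge^2A_n}}{\norm{A_n}\,\norm{A_{n+1}}}.
\]
By \eqref{moment hyp} and the Borel--Cantelli lemma, almost surely $\norm{g_n}^p\leq n^2$ for all large $n$. Together with \eqref{FK1} and \eqref{FK2}, this shows that almost surely
\[
\limsup_{n\to\infty}\frac1n\log\delta_n\leq L_2-L_1<0 .
\]
If $\liminf_n r_n=0$, summing the differences gives $r_n\leq\sum_{j\geq n}\delta_j$ for all $n$. Then $\limsup_n\frac1n\log r_n\leq L_2-L_1$, which means that $v\in S$. By Lemma~\ref{zero one} this has probability zero. So $\liminf_nr_n>0$ almost surely, and the claim follows from \eqref{FK1}.
\end{proof}

\section{The Uniform Moment Bound}\label{moments}

In the next lemma both the time and the exponent may depend on the vector. For this reason we need no uniformity in Proposition~\ref{growth}.

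\begin{lemma}\label{local}
For each $v\in\Sph$ there are $k\geq1$, $0<\beta\leq p/8$ and $0<\rho<1$ such that
\[
\EE_\nu\big[D(A_k,w)^\beta\big]\leq\rho
\]
for all $(\nu,w)$ in a neighborhood of $(\mu,v)$ in $\Mcal\times\Sph$.
\end{lemma}

\begin{proof}
Put $X_n(w):=D(A_n,w)^{p/(8n)}$ for $n\geq 1$. By Jensen's inequality and Lemma~\ref{crude}, for all $\nu\in\Mcal$ and $w\in\Sph$,
\begin{equation}\label{L2}
\EE_\nu\big[X_n(w)^2\big]\leq\Big(\EE_\nu\big[D(A_n,w)^{p/4}\big]\Big)^{1/n}\leq C .
\end{equation}
By Proposition~\ref{growth} and \eqref{FK2}, $X_n(v)$ converges $\Pp_\mu$-almost surely to $e^{p(L_2-L_1)/8}\in[0,1)$. By \eqref{L2} the means converge as well. Fix $k$ with $\EE_\mu X_k(v)<1$, and set $\beta:=p/(8k)$.

It remains to see that $(\nu,w)\mapsto\EE_\nu X_k(w)$ is continuous at $(\mu,v)$. If $(\nu_j,w_j)\to(\mu,v)$, then $\nu_j^{\otimes k}\otimes\delta_{w_j}\to\mu^{\otimes k}\otimes\delta_v$ weakly. As a function of $(g_1,\dots,g_k,w)$, $X_k(w)$ is continuous on the open set $\{A_kw\neq0\}$, which has full mass for all these measures. Hence the law of $X_k(w_j)$ under $\Pp_{\nu_j}$ converges to that of $X_k(v)$ under $\Pp_\mu$. By \eqref{L2} the means converge too; see Remark~\ref{tools}.
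\end{proof}

\begin{proof}[Proof of Theorem~\ref{ratio}]
By compactness, there are finitely many open sets $U_i$ covering $\Sph$ and neighborhoods $\V_i$ of $\mu$ such that the inequality of Lemma~\ref{local} holds on $\V_i\times U_i$ with constants $k_i,\beta_i,\rho_i$. Set
\[
\V:=\bigcap_i\V_i,\quad N:=\max_ik_i,\quad\alpha:=\min_i\beta_i,\quad\rho:=\max_i\rho_i^{\alpha/\beta_i}<1,
\]
and $M:=C^N/(1-\rho)$. Fix $\nu\in\V$. We prove by induction on $n$ that $\EE_\nu[R(A_n,v)^\alpha]\leq M$ for all $v\in\Sph$, and hence for all $v\neq0$.

For $n\leq N$ the expectation is at most $C^N$ by Lemma~\ref{crude}, since $R\geq1$ and $\alpha\leq p/2$. Let $n>N$, let $v\in U_i$ and put $k:=k_i$. Jensen's inequality gives $\EE_\nu[D(A_k,v)^\alpha]\leq\rho$. Write $A_n=BA_k$, where $B:=g_n\cdots g_{k+1}$ is independent of $A_k$ and has the law of $A_{n-k}$. By Lemma~\ref{key} and the subadditivity of $t\mapsto t^\alpha$, almost surely
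\[
R(A_n,v)^\alpha\leq R(A_k,v)^\alpha+D(A_k,v)^\alpha\,R(B,A_kv)^\alpha .
\]
By the induction hypothesis, the last factor has conditional expectation at most $M$ given $A_k$. Therefore
\[
\EE_\nu\big[R(A_n,v)^\alpha\big]\leq C^N+\rho M=M. \qedhere
\]
\end{proof}

\section{H\"older Continuity}\label{Holder}

Let $\V$, $\alpha$ and $M$ be given by Theorem~\ref{ratio}. For $\nu\in\V$ and $v\in\Sph$, Jensen's inequality gives
\begin{equation}\label{compare}
0\leq\EE_\nu\log\norm{A_n}-\EE_\nu\log\norm{A_nv}\leq b:=\frac1\alpha\log M .
\end{equation}
In particular $\frac1n\EE_\nu\log\norm{A_nv}\to L_1(\nu)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\pi$ be a coupling of $\nu,\nu'\in\V$, and put $\Delta:=\int\norm{g-g'}^p\,d\pi$. Take independent pairs $(g_1,g_1'),\dots,(g_n,g_n')$ with law $\pi$, fix $v\in\Sph$, and consider the vectors
\[
v_k:=g_n\cdots g_{k+1}\,g_k'\cdots g_1'\,v,\qquad0\leq k\leq n .
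\]
By Lemma~\ref{crude} they are almost surely nonzero and each $\log\norm{v_k}$ is integrable.

Fix $1\leq k\leq n$. Let $B:=g_n\cdots g_{k+1}$ and let $x$ be the unit vector in the direction of $g_{k-1}'\cdots g_1'v$. Then $B$, $(g_k,g_k')$ and $x$ are independent, and by the triangle inequality
\[
\frac{\norm{v_k}}{\norm{v_{k-1}}}=\frac{\norm{Bg_k'x}}{\norm{Bg_kx}}\leq1+R(B,g_kx)\,Y,
\qquad Y:=\frac{\norm{g_k-g_k'}}{\norm{g_kx}} .
\]
The Cauchy--Schwarz inequality and \eqref{moment hyp} give $\EE[Y^{p/2}]\leq(C\Delta)^{1/2}$, so $\EE[Y^\alpha]\leq(C\Delta)^{\alpha/p}$ by Jensen's inequality. For $t\geq0$ we have $\alpha\log(1+t)\leq\log(1+t^\alpha)\leq t^\alpha$. Integrating first in $B$, by means of Theorem~\ref{ratio}, we obtain
\[
\EE\log\frac{\norm{v_k}}{\norm{v_{k-1}}}\leq\frac1\alpha\,\EE\big[R(B,g_kx)^\alpha\,Y^\alpha\big]\leq\frac M\alpha\,(C\Delta)^{\alpha/p}.
\]
Summing over $k$ gives
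\[
\EE_{\nu'}\log\norm{A_nv}-\EE_\nu\log\norm{A_nv}\leq n\,\frac M\alpha\,(C\Delta)^{\alpha/p}.
\]
Divide by $n$, let $n\to\infty$ and take the infimum over $\pi$. Since $\nu$ and $\nu'$ can be exchanged, we conclude that
\[
|L_1(\nu')-L_1(\nu)|\leq\frac{M\,C^{\alpha/p}}{\alpha}\;W_p(\nu,\nu')^{\alpha/p}. \qedhere
\]
\end{proof}

\section{Large Deviations}\label{Large}

Theorem~\ref{LDT} follows from \eqref{compare} by the standard exponential estimate for martingales. See Benoist and Quint~\cite{BQ} for martingale methods in the invertible case.

\begin{proof}[Proof of Theorem~\ref{LDT}]
Fix $\nu\in\V$ and, for $w\neq0$, put $u_n(w):=\EE_\nu\log(\norm{A_nw}/\norm{w})$. By \eqref{compare}, the values of $u_n$ lie in a closed interval $I_n$ of length $b$. Since $u_{jn}(w)=\sum_{i=0}^{j-1}\EE_\nu\,u_n(A_{in}w)$, the number $nL_1(\nu)=\lim_ju_{jn}(w)/j$ also lies in $I_n$. Thus
\begin{equation}\label{mean}
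|u_n(w)-nL_1(\nu)|\leq b\qquad\text{for all }n\geq0,\ w\neq0 .
\end{equation}

Let $Z:=\log\norm{A_nv}$ and let $\Fscr_k$ be generated by $g_1,\dots,g_k$. The martingale $\EE_\nu[Z\mid\Fscr_k]=\log\norm{A_kv}+u_{n-k}(A_kv)$ has increments $d_1,\dots,d_n$ with sum $Z-u_n(v)$. By \eqref{mean},
\[
|d_k|\leq\Big|\log\frac{\norm{A_kv}}{\norm{A_{k-1}v}}\Big|+|L_1(\nu)|+2b .
\]
Hence \eqref{moment hyp} and Lemma~\ref{crude} give $\EE_\nu[e^{p|d_k|}\mid\Fscr_{k-1}]\leq H:=2C^2e^{2pb}$. For $|s|\leq1$, comparing power series shows that $e^{sy}\leq1+sy+s^2e^{|y|}$, so $\EE_\nu[e^{spd_k}\mid\Fscr_{k-1}]\leq e^{Hs^2}$. Iterating this bound and using \eqref{mean} again,
\[
\EE_\nu\,e^{sp(Z-nL_1(\nu))}\leq e^{pb}\,e^{nHs^2}.
\]
Markov's inequality with $s=\pm\min\{1,\,p\varepsilon/(2H)\}$ proves the theorem, with $K'=2e^{pb}$ and $c=p^2/(4H)$.
\end{proof}

\end{document}
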